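\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\N{{\mathbb N}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\ba{{\bf a}}

\begin{document}
\title{An elementary approach to the weighted thermodynamic formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to Y$ be a one-block factor map between subshifts. Barral and Feng established a weighted variational principle for asymptotically sub-additive potentials on $X$. For full shifts, they showed that an almost additive potential with bounded distortion has a unique weighted equilibrium state, and that this state has a Gibbs property. We give short proofs of both results, and of their higher dimensional versions, from compactness and entropy inequalities on finite sets. The chain rule for relative entropy shows directly that every weighted equilibrium state satisfies the Gibbs bounds, and uniqueness follows by a subtraction. No earlier variational principle is assumed, and neither a construction of Gibbs measures nor ergodicity is needed.
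\end{abstract}
\maketitle

\section{Introduction}

In the classical thermodynamic formalism one maximizes the sum of an energy and the entropy. The dimension theory of self-affine carpets calls for a variant in which the entropy of a factor is added with a second weight. Barral and Feng \cite{BF} developed this variant for subshifts. Their main result has two parts: a variational principle, and the uniqueness and Gibbs property of the maximizing measure. The purpose of this paper is to prove both parts by elementary means. We begin with the definitions.

Let $(X,T)$ and $(Y,S)$ be one-sided subshifts over finite alphabets $\A$ and $\D$. Let $\pi:X\to Y$ be a {\it one-block factor map}, that is, a surjection obtained by applying a map $\pi:\A\to\D$ to each coordinate. We write $\M(X)$ for the Borel probability measures on $X$ with the weak-star topology, and $\M(X,T)$ for the invariant ones. The images of a measure $m$ are denoted by $Tm$ and $\pi m$, and the entropy of an invariant measure $\eta$ by $h(\eta)$. For a word $I$, let $[I]$ be the set of points of the subshift which begin with $I$, and put $m(I)=m([I])$.

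A sequence $\Phi=(\log\phi_n)_{n=1}^\infty$ is a {\it sub-additive potential} if the functions $\phi_n:X\to[0,\infty)$ are upper semi-continuous and $\phi_{n+\ell}\le c\,\phi_n\cdot(\phi_\ell\circ T^n)$ for some $c>0$ and all $n,\ell$. It is {\it asymptotically sub-additive}, written $\Phi\in\C_{ass}(X,T)$, if for each $\varepsilon>0$ some sub-additive potential $(\log\phi_n')_{n=1}^\infty$ satisfies
\begin{equation}\label{e-app}
e^{-\varepsilon n}\phi_n'\le\phi_n\le e^{\varepsilon n}\phi_n'\quad\text{for all large }n.
\end{equation}
The limit $\Phi_*(\eta)=\lim_n\frac1n\int\log\phi_n\,d\eta\in[-\infty,\infty)$ then exists and is upper semi-continuous in $\eta\in\M(X,T)$. Indeed, it equals $\inf_n\frac1n\int\log(c\phi_n)\,d\eta$ in the sub-additive case, and \eqref{e-app} gives the general case. (If $\phi_n$ is not Borel, use upper integrals.)

Fix $\ba=(a,b)$ with $a>0$ and $b\ge0$. The {\it $\ba$-weighted pressure} of $\Phi$ is
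$$
P^\ba(T,\Phi)=\sup\{\Phi_*(\eta)+ah(\eta)+bh(\pi\eta):\ \eta\in\M(X,T)\}.
$$
The maximizers, which exist by upper semi-continuity, are the {\it $\ba$-weighted equilibrium states}. The choice $\ba=(1,0)$ gives the ordinary pressure $P(T,\Phi)$ and the ordinary equilibrium states. A {\it conditional equilibrium state of $\Phi$ with respect to} $\nu\in\M(Y,S)$ is a maximizer of $\Phi_*+h$ on the non-empty compact set $\{\mu\in\M(X,T):\pi\mu=\nu\}$.

Here is the first part of the result. The supremum of a non-negative function over the empty set is understood to be $0$.

\begin{thm}[{\cite[Theorem 1.1]{BF}}]\label{thm-1}
Let $\Phi\in\C_{ass}(X,T)$, and define $\Psi=(\log\psi_n)_{n=1}^\infty$ by
$$
\psi_n(y)=\sum_{I\in\A^n}\ \sup_{x\in[I]\cap\pi^{-1}(y)}\phi_n(x)^{1/a},\qquad y\in Y.
$$
Then $\Psi$ and $\frac a{a+b}\Psi$ belong to $\C_{ass}(Y,S)$, and
\begin{equation}\label{e-vp}
P^\ba(T,\Phi)=(a+b)P\Big(S,\frac a{a+b}\Psi\Big)
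=\lim_{n\to\infty}\frac{a+b}n\log\sum_{J\in\D^n}\sup_{[J]}\psi_n^{\frac a{a+b}}.
\end{equation}
A measure $\mu\in\M(X,T)$ is an $\ba$-weighted equilibrium state of $\Phi$ exactly when $\pi\mu$ is an equilibrium state of $\frac a{a+b}\Psi$ and $\mu$ is a conditional equilibrium state of $\frac1a\Phi$ with respect to $\pi\mu$.
\end{thm}

For the second part, write $u\approx v$ when $u/v$ lies between two positive constants independent of all points, words and lengths involved. A potential with positive continuous $\phi_n$ is {\it almost additive} if $\phi_{n+\ell}(x)\approx\phi_n(x)\phi_\ell(T^nx)$. It has {\it bounded distortion} if $\phi_n(x)\approx\phi_n(x')$ for $x,x'\in[I]$, $I\in\A^n$. A positive function $f$ on words, for instance a fully supported measure on a full shift, is {\it quasi-Bernoulli} if $f(II')\approx f(I)f(I')$.

\begin{thm}[{\cite[Theorem 1.2]{BF}}]\label{thm-2}
Let $X=\A^\N$ and $Y=\D^\N$, and let $\Phi$ be almost additive with bounded distortion. Put $P=P^\ba(T,\Phi)$ and, for $I\in\A^n$ and $J\in\D^n$,
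$$
\phi(I)=\sup_{[I]}\phi_n,\qquad \psi(J)=\sum_{I:\,\pi I=J}\phi(I)^{1/a}.
$$
Then $\Phi$ has exactly one $\ba$-weighted equilibrium state $\mu$. It is quasi-Bernoulli, and with $\nu=\pi\mu$ one has
\begin{gather}
\mu(I)\approx e^{-\frac{nP}{a+b}}\frac{\phi(I)^{1/a}}{\psi(\pi I)^{b/(a+b)}},\qquad
\nu(J)\approx e^{-\frac{nP}{a+b}}\psi(J)^{\frac a{a+b}},\label{e-g1}\\
\mu(I)^a\nu(\pi I)^b\approx e^{-nP}\phi(I).\label{e-g2}
\end{gather}
\end{thm}

\begin{rem}
In \cite{BF}, sub-additive potentials are required to be continuous. We allow upper semi-continuous ones, as in \cite{FH}. This weakens the hypothesis on $\Phi$, and the assertion $\Psi\in\C_{ass}(Y,S)$ has to be read in this sense. For example, let $X=\{0,1\}^\N\cup\{2,3\}^\N$, $Y=\{0,1\}^\N$ and $\phi_n\equiv1$, and let $\pi$ fix $0,1$ and send $2,3$ to $0$. Then $\psi_n$ equals $2^n+1$ at $0^\infty$ and $1$ elsewhere, so $\log\psi_n$ is at uniform distance at least $\frac n2\log2$ from every continuous function.
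\end{rem}

\begin{rem}
We compare our proofs with the earlier ones and list what is borrowed.
\begin{itemize}
\item[(1)] In \cite{BF}, Theorem \ref{thm-1} is deduced from Kingman's theorem, the sub-additive variational principle \cite{CFH}, and its relativized version \cite{ZC}, which extends \cite{LW}. The case $\Phi=0$ was treated independently by Yayama \cite{Y1}. We keep the short final deduction of \cite{BF}, but replace these three inputs by Section \ref{S2}.

\item[(2)] The closest predecessor of Section \ref{S2} is Feng's proof of the relativized principle when $\phi_n$ depends on the first $n$ coordinates only \cite[Proposition 3.6]{F}. We use the same test measures. Lemma \ref{lem-max} is an abstract form of Misiurewicz's averaging argument \cite{Mi} (see also \cite[Lemmas 2.3 and 2.4]{CFH}); it handles the energy, the entropy and the constraint $\pi\mu=\nu$ at once. For integrals of continuous sub-additive sequences it is due to Schreiber \cite{Sc} and Sturman and Stark \cite{SS}. Inequality \eqref{e-cut} compares sums over words with sums over fibres, as Petersen and Shin \cite{PS} did for additive potentials on shifts of finite type. Other weighted variational principles, for general dynamical systems, are proved in \cite{FH,T}.

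\item[(3)] In \cite{BF}, Theorem \ref{thm-2} rests on Theorem \ref{thm-1} and on the theorem of Barreira \cite{Ba} and Mummert \cite{Mu} applied on $Y$. One then constructs a conditional Gibbs measure on $X$, proves it ergodic, and excludes other ergodic maximizers by Bowen's argument \cite{Bo}. Feng \cite{F} extended uniqueness to subshifts with weak specification, again working first on $Y$ and then in the fibres. Our proof uses none of these steps. It consists of the identity \eqref{e-id} and Lemma \ref{lem-gibbs}, and the latter is the main simplification.

\item[(4)] The weights \eqref{e-pq} go back to McMullen \cite{Mc}, and also appear in \cite{BF,T}. Deriving a Gibbs property from the vanishing of specific relative entropy is an idea from statistical mechanics \cite{LR,Fo}. The subtraction in Lemma \ref{lem-gibbs} is the one familiar from Doeblin's argument for Markov chains.
\end{itemize}
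\end{rem}

Section \ref{S2} contains the sub-additive formalism that we need, with proofs. Theorems \ref{thm-1} and \ref{thm-2} are proved in Section \ref{S3}, and extended to towers of factor maps in Section \ref{S4}. We do not revisit the multifractal applications given in \cite{BF}.

\section{Sub-additive thermodynamic formalism on subshifts}\label{S2}

\subsection{Entropy on finite sets}
We take $\log0=-\infty$ and $0\cdot(-\infty)=0$. The following facts are standard \cite[Chapter 2]{CT}. The function $H_n(m)=-\sum_{I\in\A^n}m(I)\log m(I)$ is continuous and concave on $\M(X)$, and $H_{n+\ell}(m)\le H_n(m)+H_\ell(T^nm)$. For invariant $\eta$ we have $h(\eta)=\lim_nH_n(\eta)/n=\inf_nH_n(\eta)/n$. If $u_i,w_i\ge0$ and $\sum_iu_i=s>0$, then Jensen's inequality gives
\begin{equation}\label{e-ls}
\sum_i(u_i\log w_i-u_i\log u_i)\le s\log\sum_iw_i-s\log s,
\end{equation}
with equality when $w$ is a multiple of $u$.

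For probability vectors $u$ and $v>0$, let $D(u\|v)=\sum_iu_i\log(u_i/v_i)$. By \eqref{e-ls}, this quantity is non-negative, is jointly convex in $(u,v)$, and does not increase when $u,v$ are replaced by their images under a map. It vanishes only for $u=v$. For functions on words, $D_n$ denotes $D$ applied to their restrictions to words of length $n$.

\subsection{Sub-additive sequences of concave functionals}

\begin{lem}\label{lem-max}
Let $G_n:\M(X)\to[-\infty,\infty)$, $n\ge1$, be concave and upper semi-continuous, with $G_{n+\ell}(m)\le G_n(m)+G_\ell(T^nm)$. Then
$$
\lim_{n\to\infty}\frac1n\max_{\M(X)}G_n=\max_{\eta\in\M(X,T)}\ \lim_{n\to\infty}\frac1nG_n(\eta).
$$
\end{lem}

\begin{proof}
The limits exist by sub-additivity. Call the left-hand side $L$. It suffices to find an invariant $\eta$ with $G_n(\eta)\ge nL$ for all $n$. After subtracting $nC$ from $G_n$, with a real $C\ge\max G_1$, we may assume that $G_n\le0$.

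Let $m_N$ maximize $G_N$, and let $\eta$ be the limit of $\frac1N\sum_{j<N}T^jm_N$ along a subsequence. Then $\eta$ is invariant. Fix $n$, and let $N\ge2n$ and $0\le i<n$. Cut $\{0,\dots,N-1\}$ into a piece of length $i$, consecutive blocks of length $n$, and a remainder shorter than $n$. The two end pieces contribute non-positive terms, so
$$
G_N(m_N)\le\sum_{0\le j\le N-n,\ j\equiv i\ ({\rm mod}\ n)}G_n(T^jm_N).
$$
Summing over $i$ and using concavity, we get
$$
\frac{n\,G_N(m_N)}{N-n+1}\le G_n\Big(\frac1{N-n+1}\sum_{j=0}^{N-n}T^jm_N\Big).
$$
Along the subsequence, the left-hand side tends to $nL$ and the measure on the right tends to $\eta$. Hence $nL\le G_n(\eta)$.
\end{proof}

\subsection{The relativized variational principle}

\begin{pro}\label{pro-rel}
Let $\Phi\in\C_{ass}(X,T)$ and $\psi_n(y)=\sum_{I\in\A^n}\sup_{[I]\cap\pi^{-1}(y)}\phi_n$. Then $\Psi=(\log\psi_n)_{n=1}^\infty\in\C_{ass}(Y,S)$, and for every $\nu\in\M(Y,S)$,
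\begin{equation}\label{e-rel}
\max\{\Phi_*(\mu)+h(\mu):\ \mu\in\M(X,T),\ \pi\mu=\nu\}=\Psi_*(\nu)+h(\nu).
\end{equation}
\end{pro}

\begin{proof}
The bounds \eqref{e-app} pass from $\phi_n$ to $\psi_n$, and replacing $\phi_n$ by $\phi_n'$ changes each side of \eqref{e-rel} by at most $\varepsilon$. So we may assume that $\Phi$ is sub-additive. Replacing $\phi_n$ by $c\phi_n$, we may also assume that $c=1$.

For $\ell\ge n$, define the locally constant function
$$
\psi_{n,\ell}(y)=\sum_{I\in\A^n}\ \sup_{[I]\cap\pi^{-1}[y_1\ldots y_\ell]}\phi_n .
$$
By compactness and the upper semi-continuity of $\phi_n$, it decreases to $\psi_n$ as $\ell\to\infty$. Thus $\psi_n$ is upper semi-continuous. If $x\in[II']\cap\pi^{-1}(y)$ with $I\in\A^n$, then $T^nx\in[I']\cap\pi^{-1}(S^ny)$. This gives $\psi_{n+\ell}\le\psi_n\cdot(\psi_\ell\circ S^n)$, so $\Psi$ is sub-additive. In the same way, cutting words of length $N=rn+\ell$ into $r$ blocks of length $n$ and a last block of length $\ell\ge n$ gives
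\begin{equation}\label{e-cut}
\psi_N\le\psi_{N,N}\le(\#\A)^\ell\max\phi_\ell\cdot\prod_{j=0}^{r-1}\psi_{n,\ell}\circ S^{jn}.
\end{equation}

Now put
$$
G_n(m)=\begin{cases}\int\log\phi_n\,dm+H_n(m)&\text{if }\pi m(J)=\nu(J)\text{ for all }J\in\D^n,\\-\infty&\text{otherwise.}\end{cases}
$$
The constraint defines a closed convex set. If $m$ satisfies it at level $n+\ell$, then $m$ satisfies it at level $n$ and, as $\nu$ is invariant, $T^nm$ satisfies it at level $\ell$. So Lemma \ref{lem-max} applies. To maximize $G_n$, place the mass of each non-empty cylinder $[I]$ at a point where $\phi_n|_{[I]}$ is largest, and apply \eqref{e-ls} to each group $\{I:\pi I=J\}$ with $s=\nu(J)$. This yields
$$
\max G_n=\int\log\psi_{n,n}\,d\nu+H_n(\nu).
$$
By Lemma \ref{lem-max}, the left-hand side of \eqref{e-rel} therefore equals $\Lambda+h(\nu)$, where $\Lambda=\lim_N\frac1N\int\log\psi_{N,N}\,d\nu$. Letting $r\to\infty$ in \eqref{e-cut}, we find
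$$
\Psi_*(\nu)\le\Lambda\le\frac1n\int\log\psi_{n,\ell}\,d\nu .
$$
Let $\ell\to\infty$, using monotone convergence, and then $n\to\infty$. We obtain $\Lambda=\Psi_*(\nu)$.
\end{proof}

When $Y$ is a single point, \eqref{e-rel} reads
\begin{equation}\label{e-abs}
P(T,\Phi)=\lim_{n\to\infty}\frac1n\log\sum_{I\in\A^n}\sup_{[I]}\phi_n .
\end{equation}

\section{Weighted thermodynamic formalism}\label{S3}

\subsection{The proof of Theorem \ref{thm-1}}
Apply Proposition \ref{pro-rel} to $\frac1a\Phi$. It shows that $\Psi$, and hence $\frac a{a+b}\Psi$, belongs to $\C_{ass}(Y,S)$. It also shows that, for $\mu\in\M(X,T)$ and $\nu=\pi\mu$,
$$
\Phi_*(\mu)+ah(\mu)+bh(\nu)\le a\Psi_*(\nu)+(a+b)h(\nu)\le(a+b)P\Big(S,\frac a{a+b}\Psi\Big).
$$
The first inequality is an equality exactly when $\mu$ is a conditional equilibrium state of $\frac1a\Phi$ with respect to $\nu$. The second is an equality exactly when $\nu$ is an equilibrium state of $\frac a{a+b}\Psi$. We can achieve both by choosing first $\nu$ and then $\mu$. This proves the first equality in \eqref{e-vp} and the description of the weighted equilibrium states. The second equality in \eqref{e-vp} is \eqref{e-abs} for $\frac a{a+b}\Psi$ on $Y$. \qed

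\subsection{The proof of Theorem \ref{thm-2}}
In this subsection $X$ and $Y$ are full shifts. In the next lemma, the vectors $p|_{\A^n}$ need not be the marginals of a measure.

\begin{lem}\label{lem-gibbs}
Let $p$ be a quasi-Bernoulli function on words with $\sum_{I\in\A^n}p(I)=1$ for all $n$. Then at most one $\eta\in\M(X,T)$ satisfies $D_n(\eta\|p)=o(n)$, and for such a measure $\eta(I)\approx p(I)$.
\end{lem}

\begin{proof}
Give $p$ the value $1$ on the empty word, and choose $c$ such that
\begin{equation}\label{e-qb}
c^{-1}\le\frac{p(UIV)}{p(U)p(I)p(V)}\le c
\end{equation}
for all words $U,I,V$, possibly empty. Let $C=c^2$. We claim that every invariant $\eta$ with $D_n(\eta\|p)=o(n)$ satisfies
\begin{equation}\label{e-bd}
C^{-1}p(I)\le\eta(I)\le Cp(I)\quad\text{for all words }I.
\end{equation}

Fix $n$, and let $Q$ be the compact convex set of probability vectors $v$ on $\A^n$ with $C^{-1}p\le v\le Cp$. Given $r\ge1$, draw a word of length $rn$ with law $p|_{\A^{rn}}$. For $U\in\A^{jn}$ with $0\le j<r$, let $p_U$ be the conditional law of the next $n$ letters, given that the word begins with $U$. Summing \eqref{e-qb} over $V$ shows that the prefixes $UI$ and $U$ have probabilities within a factor $c$ of $p(U)p(I)$ and $p(U)$ respectively. Hence $p_U\in Q$.

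Put $\eta_U(I)=\eta(UI)/\eta(U)$, omitting those $U$ with $\eta(U)=0$. Writing the probability of a word as a product of $r$ conditional probabilities gives the chain rule
$$
\frac1rD_{rn}(\eta\|p)=\sum_{j=0}^{r-1}\sum_{U\in\A^{jn}}\frac{\eta(U)}r\,D(\eta_U\|p_U).
$$
The weights $\eta(U)/r$ add up to $1$. With these weights the $\eta_U$ average to $\eta|_{\A^n}$, by invariance, and the $p_U$ average to an element of $Q$. By joint convexity,
$$
\min_{v\in Q}D(\eta|_{\A^n}\|v)\le\frac1rD_{rn}(\eta\|p)\longrightarrow0\qquad(r\to\infty).
$$
Thus $\eta|_{\A^n}\in Q$, which is \eqref{e-bd}.

Suppose that two different measures $\eta,\eta'$ satisfy the hypothesis. Then $t=\inf_I\eta(I)/\eta'(I)<1$, and $\lambda=(\eta-t\eta')/(1-t)$ is an invariant probability measure. As $\lambda\le Cp/(1-t)$ on words, we have $D_n(\lambda\|p)\le\log\frac C{1-t}$. So \eqref{e-bd} applies to $\lambda$, and $\lambda\ge C^{-1}p\ge C^{-2}\eta'$. Hence $\eta\ge(t+(1-t)C^{-2})\eta'$, contrary to the definition of $t$.
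\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
For $I\in\A^n$ and $J\in\D^n$, put
\begin{equation}\label{e-pq}
p(I)=\frac{\phi(I)^{1/a}}{Z_n\,\psi(\pi I)^{b/(a+b)}},\qquad
q(J)=\frac{\psi(J)^{a/(a+b)}}{Z_n},
\end{equation}
where $Z_n=\sum_{J\in\D^n}\psi(J)^{a/(a+b)}$. Then $\sum_{\pi I=J}p(I)=q(J)$, so both are probability vectors, and
\begin{equation}\label{e-prod}
p(I)^aq(\pi I)^b=\phi(I)/Z_n^{a+b}.
\end{equation}
By almost additivity and bounded distortion, $\phi$ is quasi-Bernoulli. By summation $\psi$ is quasi-Bernoulli and $Z_{n+\ell}\approx Z_nZ_\ell$. Hence $p$ is quasi-Bernoulli.

For $m\in\M(X)$, let $G_n(m)=\sum_{I\in\A^n}m(I)\log\phi(I)+aH_n(m)+bH_n(\pi m)$. Taking logarithms in \eqref{e-prod} and integrating, we obtain
\begin{equation}\label{e-id}
G_n(m)=(a+b)\log Z_n-aD_n(m\|p)-bD_n(\pi m\|q).
\end{equation}
Since $0\le D_n(\pi m\|q)\le D_n(m\|p)$, we have $\max G_n=(a+b)\log Z_n$. For invariant $\eta$, bounded distortion gives $G_n(\eta)/n\to\Phi_*(\eta)+ah(\eta)+bh(\pi\eta)$. After a fixed constant is added to every $G_n$, Lemma \ref{lem-max} applies and gives $P=(a+b)\lim_n\frac1n\log Z_n$. For a large constant $K$, the sequences $K\pm\log Z_n$ are both sub-additive, so Fekete's lemma improves this to
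\begin{equation}\label{e-Z}
Z_n\approx e^{nP/(a+b)}.
\end{equation}

Let $\mu$ be any $\ba$-weighted equilibrium state. Then $G_n(\mu)/n\to P$, so \eqref{e-id} and \eqref{e-Z} force $D_n(\mu\|p)=o(n)$. By Lemma \ref{lem-gibbs}, $\mu$ is unique and $\mu(I)\approx p(I)$. In particular $\mu$ is quasi-Bernoulli, and $\nu(J)\approx q(J)$ by summation. Now \eqref{e-g1} and \eqref{e-g2} follow from \eqref{e-pq}, \eqref{e-prod} and \eqref{e-Z}.
\end{proof}

\section{Higher dimensional weighted thermodynamic formalism}\label{S4}

The same arguments give the versions for towers stated in \cite[Theorems 4.1 and 4.2]{BF}. Let $(X_i,T_i)$, $1\le i\le k+1$, be subshifts over alphabets $\A_i$, where $\A_{k+1}$ has one letter. Let $\pi_i:X_i\to X_{i+1}$ be one-block factor maps. For a measure $m$ or a word $I$ on the first level, denote its image on the $i$-th level by $m_i$ or $I_i$. Let $\ba=(a_1,\dots,a_k)$ with $a_1>0$ and $a_i\ge0$, and put $A_i=a_1+\dots+a_i$. The weighted pressure $P^\ba(T_1,\Phi)$ and the weighted equilibrium states now refer to the functional $\Phi_*(\mu)+\sum_{i=1}^ka_ih(\mu_i)$.

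\begin{thm}
Let $\Phi^{(0)}=\Phi\in\C_{ass}(X_1,T_1)$. For $1\le i\le k$, define $\Phi^{(i)}$ on $X_{i+1}$ by
$$
\phi^{(i)}_n(y)=\Big(\sum_{I\in\A_i^n}\ \sup_{[I]\cap\pi_i^{-1}(y)}\big(\phi_n^{(i-1)}\big)^{1/A_i}\Big)^{A_i}.
$$
Then for $1\le i<k$,
$$
P^\ba(T_1,\Phi)=\lim_{n\to\infty}\frac1n\log\phi_n^{(k)}=P^{(A_{i+1},a_{i+2},\dots,a_k)}(T_{i+1},\Phi^{(i)}).
$$
An invariant measure $\mu$ is an $\ba$-weighted equilibrium state if and only if, for every $1\le i\le k$, $\mu_i$ is a conditional equilibrium state of $\Phi^{(i-1)}/A_i$ with respect to $\mu_{i+1}$.
\end{thm}

\begin{proof}
By Proposition \ref{pro-rel},
$$
\Phi^{(i-1)}_*(\mu_i)+A_ih(\mu_i)\le\Phi^{(i)}_*(\mu_{i+1})+A_ih(\mu_{i+1}),
$$
with equality exactly under the stated condition on $\mu_i$. Using this for $i=1,\dots,k$ in turn gives $\Phi_*(\mu)+\sum_ia_ih(\mu_i)\le\lim_n\frac1n\log\phi_n^{(k)}$. We obtain equality at every step by choosing $\mu_k,\dots,\mu_1$ in this order. This proves the first formula, and the characterization when the pressure is finite. If the pressure is $-\infty$, then so is every $\Phi_*^{(i)}$, by \eqref{e-rel}, and all invariant measures satisfy both conditions. The second formula is the first one for the tower starting at $X_{i+1}$.
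\end{proof}

Suppose now that the $X_i$ are full shifts and that $\phi_n>0$. Define $w_i$ on $\A_i^n$ by
$$
w_1(I)=\sup_{[I]}\phi_n,\qquad w_{i+1}(J)=\Big(\sum_{I:\,\pi_iI=J}w_i(I)^{1/A_i}\Big)^{A_i},
$$
and let $z_n$ be the value of $w_{k+1}$ on the only word of length $n$.

\begin{thm}
Let $\Phi\in\C_{ass}(X_1,T_1)$ be as above, and put $P=P^\ba(T_1,\Phi)$.
\begin{itemize}
\item[(i)] $P=\lim_n\frac1n\log z_n$.
\item[(ii)] If $\Phi$ is almost additive with bounded distortion, it has exactly one $\ba$-weighted equilibrium state $\mu$. This measure is quasi-Bernoulli. For $I\in\A_1^n$ we have $\prod_{i=1}^k\mu_i(I_i)^{a_i}\approx e^{-nP}w_1(I)$ and
$$
\mu_i(I_i)\approx e^{-nP/A_k}\,w_i(I_i)^{1/A_i}\prod_{j=i+1}^kw_j(I_j)^{1/A_j-1/A_{j-1}},\qquad1\le i\le k.
$$
\end{itemize}
\end{thm}

\begin{proof}
Put $p_i(I_i)=\prod_{j=i}^k\big(w_j(I_j)/w_{j+1}(I_{j+1})\big)^{1/A_j}$. The factor of index $j$ sums to $1$ over each fibre of $\pi_j$. So $p_1$ is a probability vector with images $p_i$, and by telescoping $\prod_ip_i(I_i)^{a_i}=w_1(I)/z_n$. Therefore
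\begin{equation}\label{e-idk}
\sum_{I\in\A_1^n}m(I)\log w_1(I)+\sum_{i=1}^ka_iH_n(m_i)=\log z_n-\sum_{i=1}^ka_iD_n(m_i\|p_i).
\end{equation}
For (i) we may assume, by \eqref{e-app}, that $\Phi$ is sub-additive with $c=1$. By \eqref{e-idk}, the maximum of $\int\log\phi_n\,dm+\sum_ia_iH_n(m_i)$ over $\M(X_1)$ is $\log z_n$, and Lemma \ref{lem-max} gives the result.

In (ii), all the $w_i$ are quasi-Bernoulli, hence so is $p_1$, and $z_n\approx e^{nP}$ as in \eqref{e-Z}. By \eqref{e-idk}, every weighted equilibrium state $\mu$ has $D_n(\mu\|p_1)=o(n)$. Lemma \ref{lem-gibbs} gives uniqueness and $\mu\approx p_1$. By summation $\mu_i\approx p_i$, and the stated estimates follow.
\end{proof}

\end{document}
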